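\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\iKM}{\hat{\mathrm{K}}^{\mathrm{M}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ds}[1]{\langle #1\rangle}
\newcommand{\iso}{\overset{\cong}{\longrightarrow}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
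\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Milnor K-theory of one-dimensional local domains]{Milnor K-theory of one-dimensional local domains with finite residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a one-dimensional Noetherian local domain with quotient field $F$, finite normalisation and finite residue field of characteristic $p$. We show that for $n\geq3$ the improved Milnor K-group $\iKM_nA$ is the product of $\KM_nF$ and the corresponding group of a large Artinian quotient of $A$. The second factor vanishes for $n\geq\delta+2$, where $\delta$ is the embedding dimension of $A/pA$, and this bound is optimal. In particular, the Gersten conjecture for improved Milnor K-theory holds for every discrete valuation ring with finite residue field, henselian or not.
\end{abstract}

\maketitle

\section{Introduction}

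We write $\iKM_*$ for the improved Milnor K-theory of \textsc{Gabber} and \textsc{Kerz} \cite{kerz}. A local domain $A$ with quotient field $F$ comes with maps
\[
\iota_*\colon\iKM_nA\longrightarrow\KM_nF .
\]
For a discrete valuation ring the Gersten conjecture says that they are injective, and \textsc{Kerz} proved this in equal characteristic. \textsc{Dahlhausen} showed that $\iota_*$ is bijective for $n\geq3$ if $A$ is a complete discrete valuation ring with finite residue field \cite[Thm.~4.2]{dahlhausen}. \textsc{L\"uders} weakened ``complete'' to ``excellent and henselian'' \cite[Thm.~5.1]{lueders}. For henselian rings with other residue fields there are results with finite coefficients by \textsc{L\"uders} and \textsc{Morrow} \cite{lm} and by \textsc{Bouis} \cite{bouis}.

We keep the residue field finite, but ask neither that $A$ be henselian nor that it be regular. Our result is the following (Theorem~\ref{main}).

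\begin{thm*}
Let $(A,\m)$ be a one-dimensional Noetherian local domain with quotient field $F$ and finite residue field $\kappa$ of characteristic $p$, whose normalisation is finite over $A$. Put $\delta=\dim_\kappa\m/(\m^2+pA)$ and let $n\geq3$.
\begin{enumerate}
\item For all sufficiently large $k$ the natural map is an isomorphism
\[
\iKM_nA\iso\KM_nF\times\iKM_n(A/\m^k).
\]
\item The map $\iota_*$ is bijective if $n\geq\delta+2$, and also if $n=\delta+1$ and $F$ has characteristic $p$. It is not injective if $n\leq\delta$.
\item For each odd $p$ and each $\delta\geq2$ there is such a ring, finite over $\Z_p$, for which $\iota_*$ is not injective in degree $\delta+1$.
\end{enumerate}
\end{thm*}

A discrete valuation ring has $\delta\leq1$. So \textsc{Dahlhausen}'s theorem, and with it the Gersten conjecture, holds for all discrete valuation rings with finite residue field. The condition on the normalisation is satisfied by all excellent rings, and (i) is false without it (see Section~\ref{sec_main}). Part (i) is a counterpart in Milnor K-theory of the singular Gersten conjecture which \textsc{Morrow}, following \textsc{Krishna}, formulated for algebraic K-theory \cite{morrow_singular}. In equal characteristic it can also be approached through the motivic cohomology of \textsc{Elmanto} and \textsc{Morrow} \cite{em}, so the main interest lies in mixed characteristic. We do not obtain the Gersten conjecture for infinite residue fields: the proof needs the completions of $F$ to be local fields.

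From \cite{dahlhausen} we take the plan of playing divisibility against a bound on the exponent that comes from algebraic K-theory. If $A$ is not henselian, $\iKM_nA$ is usually far from divisible, so we prove divisibility inside the kernel of $\iota_*$ (Theorem~\ref{divisible}). There are three steps. We let $F^\times$ act on the relative Milnor K-groups of $A$ by means of Dennis--Stein symbols, which \textsc{Kerz} used in a related way in \cite{kerz_gersten}. We present $\KM_nF/\ell$ by generators and relations that are compatible with this action. Here we adapt \textsc{Tate}'s common slot argument; presentations of this kind occur in \textsc{Positselski}'s Koszulity conjectures \cite{positselski}. Finally we lift the torsion of $\KM_nF$ to $A$, using the norm residue theorem.

\section{Milnor K-theory}

For a commutative ring $R$, the ring $\KM_*R$ is the tensor algebra of $R^\times$ modulo the Steinberg relations $x\otimes(1-x)$. For local $R$, the improved ring $\iKM_*R$ is the equaliser of the two maps $\KM_*R(t)\to\KM_*R(t_1,t_2)$. Throughout, $n\geq3$ is fixed and $\ell$ denotes a prime. We begin with the results that we quote.

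\begin{prop}[\textsc{Kerz} {\cite{kerz}}, see especially Prop.~10 there]\label{kerz}
Let $R$ be a local ring.
\begin{enumerate}
\item The map $\KM_mR\to\iKM_mR$ is surjective. It is bijective if $R$ is a field, or if the residue field has more than $q_m$ elements, where $q_m$ depends only on $m$.
\item For $m\geq1$ there is a natural map $\iKM_mR\to\K_mR$ whose kernel is killed by $(m-1)!$. It is bijective for $m=2$.
\item If $R\to R'$ is a finite \'etale extension of local rings of degree $r$, the kernel of $\iKM_mR\to\iKM_mR'$ is killed by $r$.
\item If $R$ is regular and contains a field, the Gersten complex for $\iKM_mR$ is exact.
\end{enumerate}
\end{prop}

We call a residue field \textsc{large} if it has more than $\max(4,q_2,\dots,q_n)$ elements. In that case we identify $\KM_mR$ with $\iKM_mR$ for $m\leq n$. Then $\KM_2R=\K_2R$, so $\{x,-x\}=0$ and $\KM_*R$ is graded-commutative. For a proper ideal $I$, the kernel of $\KM_*R\to\KM_*(R/I)$ is the ideal generated by $1+I$, because units and Steinberg relations lift.

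\begin{prop}[{\cite[\S\S4--5]{kerz_gersten}, \cite[Prop.~C.1]{dahlhausen}}]\label{norm}
Let $P$ be a regular local ring with quotient field $Q$, and let $g\in P[T]$ be monic and irreducible. There is a homomorphism $\Nm\colon\KM_*(P[T]/(g))\to\iKM_*P$ which satisfies the projection formula and is compatible with the norm of the field extension $Q[T]/(g)$ of $Q$.
\end{prop}
\begin{proof}
For an infinite residue field, $\Nm$ is defined by the exact sequence of \cite[Thm.~4.4]{kerz_gersten}. That sequence maps to Milnor's sequence for $Q(T)$, which defines the norm for fields. In general one applies this over $P(t)$ and $P(t_1,t_2)$, as in \cite[Prop.~C.1]{dahlhausen}. There $P[T]/(g)$ is assumed to be local, but this is only needed in order to have $\iKM_*$ in the source.
\end{proof}

\begin{prop}\label{fields}
Let $E$ be a field.
\begin{enumerate}
\item If $E$ has characteristic $\ell$, then $\KM_mE$ has no $\ell$-torsion, and $\K_m(E;\Z/\ell)\cong\KM_mE/\ell$ embeds into $\Omega^m_E$.
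\item Let $\zeta\in E$ be a primitive $\ell$-th root of unity. Then the $\ell$-torsion of $\KM_mE$ is $\{\zeta\}\KM_{m-1}E$. If $\beta\in\K_2(E;\Z/\ell)$ has Bockstein $\zeta$, then $\K_3(E;\Z/\ell)$ is generated by $E^\times\cdot\beta$ and the image of $\KM_3E$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is due to \textsc{Izhboldin}, \textsc{Geisser--Levine} and \textsc{Bloch--Kato--Gabber}, see \cite[III.7, VI.4]{weibel}. In (ii), the norm residue theorem of \textsc{Rost} and \textsc{Voevodsky} \cite[VI.4]{weibel} shows that multiplication by $\zeta\in H^0(E,\Z/\ell(1))$ maps $\KM_{m-1}E/\ell$ isomorphically to the motivic cohomology group $H^{m-1}(E,\Z/\ell(m))$. The Bockstein maps this group onto the $\ell$-torsion of $\KM_mE$. The motivic spectral sequence, which is a module over its integral version, gives an exact sequence $\KM_3E\to\K_3(E;\Z/\ell)\to H^1(E,\Z/\ell(2))$ in which $x\cdot\beta$ maps to $\pm x\cdot\zeta$.
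\end{proof}

\begin{prop}[{\cite[Appendix]{milnor}, \cite[Ch.~XI, XIV]{serre}, \cite[VI.7.1]{weibel}}]\label{local}
Let $E$ be a non-archimedean local field of residue characteristic $p$.
\begin{enumerate}
\item The group $\KM_mE$ is uniquely divisible for $m\geq3$. The norm $\K_2E'\to\K_2E$ of a finite extension is surjective.
\item Suppose that $E$ contains a primitive $\ell$-th root of unity. The Hilbert symbol identifies $\K_2E/\ell$ with $\Z/\ell$ and is a non-degenerate form on $E^\times/\ell$. This space has dimension $2$ if $\ell\neq p$, and at least $3$ if $\ell=p$. The symbol of $a$ and $b$ is trivial if and only if $a$ is a norm from $E[T]/(T^\ell-b)$.
\item Otherwise $\K_2E/\ell=0$. If moreover $\ell\neq\operatorname{char}E$, then every $a\in E^\times$ is a norm from $E[T]/(T^\ell-b)$, for every $b\in E^\times$.
\end{enumerate}
\end{prop}

For the last assertion, note that the algebra either has $E$ as a factor or is a field without non-trivial abelian subextensions.

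\begin{prop}\label{quillen}
\begin{enumerate}
\item The positive K-groups of a finite ring are finite \cite[IV.1]{weibel}.
\item If a homomorphism $R\to R'$ of Noetherian rings maps an ideal $I$ bijectively to an ideal of $R'$, then $\{\K_m(R,I^k)\}_k\to\{\K_m(R',I^k)\}_k$ is an isomorphism of pro-groups \cite{morrow_pro}.
\item If $\O$ is a complete discrete valuation ring with finite residue field and uniformiser $\pi$, then $\K(\O)/\ell\simeq\operatorname{holim}_k\K(\O/\pi^k)/\ell$ \textup{(}\textsc{Suslin}, \textsc{Panin}, \textsc{Dundas}; see \cite[\S5]{cmm}\textup{)}.
\end{enumerate}
\end{prop}

Whenever $1-ab\in R^\times$ there is a \textsc{Dennis--Stein symbol} $\ds{a,b}\in\K_2R$, see \cite[III.5.11]{weibel}. It equals $\{a,1-ab\}$ if $a$ is a unit and $\{1-ab,b\}$ if $b$ is a unit, and
\begin{equation}\label{DS}
\begin{gathered}
\ds{a,b}=-\ds{b,a},\qquad \ds{a,b}+\ds{a,c}=\ds{a,b+c-abc},\\
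\ds{a,bc}=\ds{ab,c}+\ds{ac,b}.
\end{gathered}
\end{equation}
For a non-zero-divisor $x$ and a unit $u=1-xa$ we put $[x,u]=\ds{x,a}$. This is a substitute for $\{x,u\}$. By \eqref{DS} it is additive in $u$, and $[xy,u]=[x,u]+[y,u]$ for $u\in1+xyR$.

\begin{defin}\label{setting}
Let $B$ be a semi-local principal ideal domain with finite residue fields and quotient field $F$, and let $J=fB\neq0$ be an ideal inside the Jacobson radical. We write $F_1,\dots,F_s$ for the completions of $F$ at the maximal ideals of $B$. We put $U^k=1+J^k$, and $U^k_i$ denotes its closure in $F_i^\times$.
\end{defin}

\begin{lemma}\label{deep}
Let $k,m\geq1$.
\begin{enumerate}
\item $\KM_mF/(\KM_{m-1}F\cdot U^k)\cong\prod_i\KM_mF_i/(\KM_{m-1}F_i\cdot U^k_i)$.
\item For $k'\gg k$, every element of $\KM_{m-1}F\cdot U^{k'}$ is a sum of symbols with all entries in $U^k$.
\item For $m\geq3$, such symbols generate $\KM_mF$.
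\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $G_i=F_i^\times/U_i^k$. By weak approximation, the left-hand sides form the tensor algebra of $\prod G_i$ modulo the elements $w\otimes(1-w)$, where $w=(w_i)$ is any family with $w_i\neq0,1$. Take $w_i$ near $0$ and all other $w_j$ near $1$. Since a local field is generated multiplicatively by its small elements, this kills $G_i\otimes G_j$ for $j\neq i$. Taking the other $w_j$ near $0$ then gives the Steinberg relations of $F_i$.

(ii) For non-zero $a,b\in J^k$ put $v=\frac{1-ab}{1-a}=1+a\frac{1-b}{1-a}$. Then
\[
\{a,1-ab\}=\{a,v\}=-\{-\tfrac{1-b}{1-a},v\}=-\{\tfrac{1-b}{1-a},v\}-\{v,v\}.
\]
The elements $a\in J^k$ that divide $f^{k+1}$ generate $F^\times$. Hence $k'=2k+1$ works for $m=2$, and the general case follows by induction.

(iii) For $m\geq3$ the right-hand side of (i) is finitely generated and divisible, hence zero for every $k$. Now apply (ii).
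\end{proof}

\section{Vanishing of $\iKM_n$ for finite rings and $n\geq\delta+2$}

This section deals with the second factor in the main theorem. The passage from symbols to differential forms follows \textsc{van der Kallen} and \textsc{Bloch--Kato}.

\begin{thm}\label{finite}
Let $(R,\m)$ be a finite local ring with residue field $\kappa$ of characteristic $p$, and put $\delta=\dim_\kappa\m/(\m^2+pR)$. Then $\iKM_nR$ is a finite $p$-group. It vanishes if $n\geq\delta+2$, and also if $pR=0$ and $n=\delta+1$. It does not vanish if $n\leq\delta$.
\end{thm}
\begin{proof}
By Proposition~\ref{kerz}~(iii), applied to two \'etale extensions of coprime degrees, we may take $\kappa$ large in the first two assertions. As $\KM_n\kappa=0$, the group is then generated by finitely many symbols with an entry in the $p$-group $1+\m$. Let $x_1,\dots,x_\delta$ lift a basis of $\m/(\m^2+pR)=\Omega^1_R\otimes\kappa$. If $n\leq\delta$, the symbol $\{1+x_1,\dots,1+x_n\}$ is non-zero, because after enlarging $\kappa$ it has a non-zero image in $\Omega^n_R\otimes\kappa$ under $d\log$.

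The ring $R$ is a quotient of $S=W(\kappa)[[x_1,\dots,x_\delta]]$. Put $\bar S=S/p$. It remains to show that $\KM_n\bar S$ is $p$-divisible for $n>\delta$, and that $\KM_nS$ is $p$-divisible for $n\geq\delta+2$.

Let $Q$ be the quotient field of $\bar S$. By Proposition~\ref{kerz}~(iv), $\KM_n\bar S$ is the kernel of the residue map $\KM_nQ\to\bigoplus_\p\KM_{n-1}\kappa(\p)$. For $n>\delta$ the source is $p$-divisible and the target has no $p$-torsion, by Proposition~\ref{fields}~(i). So the kernel is $p$-divisible.

It follows that $\KM_nS/p$ is generated by symbols $\{1-pa,b_2,\dots,b_n\}$. Let $H\subset\K_2S$ be the subgroup of elements that become divisible by $p$ over some finite \'etale local extension $S'$. Every unit of $S$ is a norm from $S'$, so the projection formula gives
\begin{equation}\label{H}
H\cdot S^\times\subset p\KM_3S .
\end{equation}
Let $a,b\in S$ with $b\neq0$. After division by $p^2b$, the equation $(1+pby)^p=1-p^2ab$ reduces modulo $p$ to $y=-a$ for odd $p$, and to $y+by^2=-a$ for $p=2$. By Hensel's lemma it is solvable in some $S'$. Thus $H$ contains
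\[
\ds{b,p^2a}=[b,1-p^2ab]\qquad\text{and}\qquad\ds{pb,pa}=[pb,1-p^2ab].
\]
By \eqref{DS}, the class of $\ds{pa,b}$ modulo $H$ therefore depends only on $a$ and $b$ modulo $p$, is biadditive, and satisfies the Leibniz rule. So $a\,db\mapsto\ds{pa,b}$ defines a homomorphism $\Omega^1_{\bar S}\to\K_2S/H$. It sends $a\,db/b$ to $\{1-pa,b\}$.

The forms $dt_j/t_j$ with $t_j=1+x_j$ are a basis of $\Omega^1_{\bar S}$. Hence, modulo $H$, each $\{1-pa,b\}$ is a sum of symbols $\{1-pa_j,t_j\}$, and $\{1-pa,-1\}$ vanishes. Treating $b_2,\dots,b_n$ in turn and using \eqref{H}, we find that $\KM_nS/p$ is generated by symbols $\{1-pa,t_{j_2},\dots,t_{j_n}\}$. If $n-1>\delta$, some $t_j$ is repeated. As $\{t_j,t_j\}=\{-1,t_j\}$, the symbol is then zero modulo $p$.
\end{proof}

The bound $\delta+2$ is attained. To see this we use the reduction modulo $p$ of \textsc{Kato}'s syntomic symbol \cite{kato}.

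\begin{prop}\label{sharp}
Let $p$ be odd, $n=\delta+1$ and $k\geq\delta p+3$. Then $\iKM_n$ of the ring $\Z_p[[x_1,\dots,x_\delta]]/(p,x_1,\dots,x_\delta)^k$ is non-zero.
\end{prop}
\begin{proof}
We show that $\{1+p,t_1,\dots,t_\delta\}\neq0$. This may be checked over a large $\kappa$, with $S$ as above. Let $\varphi$ be the Frobenius lift with $\varphi(x_j)=x_j^p$, and let $Da\in\bar S$ be the class of $(\varphi(a)-a^p)/p$. We have homomorphisms on $S^\times$ given by
\[
\lambda(a)=\frac{Da}{a^p},\qquad\omega(a)=\frac{da}{a},\qquad
\omega'(a)=\omega(a)+d\lambda(a)=\frac{a^{p-1}da+dDa}{a^p}.
\]
The last two take values in the closed forms on $\bar S$. Consider the multilinear map
\[
\Psi(a_1,\dots,a_n)=\sum_j(-1)^{j-1}\lambda(a_j)\,\omega(a_1)\cdots\omega(a_{j-1})\,\omega'(a_{j+1})\cdots\omega'(a_n)
\]
with values in $\Omega^\delta_{\bar S}/d\Omega^{\delta-1}_{\bar S}$. We have $D(1-a)=q(a)-Da$, where $q(a)=(1-a^p-(1-a)^p)/p$ is a polynomial of degree less than $p$ without constant term. It follows that $\omega'(1-a)=-\frac{a^p}{(1-a)^p}\omega'(a)$. Hence $\omega(a)\omega(1-a)$ and $\omega'(a)\omega'(1-a)$ vanish, and
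\[
\lambda(a)\omega'(1-a)-\lambda(1-a)\omega(a)=-\frac{Da\cdot dDa}{a^p(1-a)^p}-\frac{q(a)\,da}{a(1-a)^p}
\]
is exact. So $\Psi$ factors through $\KM_nS$.

Take the coefficient of $(x_1\cdots x_\delta)^{p-1}dx_1\cdots dx_\delta$, which vanishes on exact forms. For $a\in1+\m_S^k\subset1+(p^2)+(x_1,\dots,x_\delta)^{k-1}$, the values of $\lambda$, $\omega$ and $\omega'$ vanish to order $k-2>\delta(p-1)$. We thus obtain a homomorphism $\KM_n(S/\m_S^k)\to\kappa$. It sends our symbol to $1$, since $\lambda(1+p)=1$, $\omega(1+p)=0$ and $\omega'(t_j)=x_j^{p-1}dx_j/t_j^p$.
\end{proof}

\section{Divisibility of the kernel for $n\geq3$}\label{sec_div}

In this section $A$ is as in the main theorem and has a large residue field. Let $B$ be its normalisation and choose $f\neq0$ with $J=fB\subset\m$. We are then in the situation of Definition~\ref{setting}. Put
\[
\Fil^k=\ker\bigl(\KM_nA\to\KM_n(A/J^k)\bigr),\qquad N^k=\Fil^k\cap\ker\iota_* .
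\]
Our aim is to show that the tower $(N^k)_k$ is divisible.

\begin{defin}\label{relative}
For an ideal $I\subset\m$ let $D(I)=A\times_{A/I}A$. This is a local ring containing $A$ diagonally. Let $\cK_*(I)\subset\KM_*D(I)$ be the kernel of the second projection. It is the ideal generated by the units $(u,1)$ with $u\in1+I$, whose classes we denote by $\{u\}$. We map $\cK_*(I)$ to $\KM_*A$ and $\KM_*F$ by the first projection.
\end{defin}

The image of $\cK_n(J^k)$ in $\KM_nA$ is $\Fil^k$. The next two statements are proved in the appendices.

\begin{prop}\label{action}
There are an integer $c$ and homomorphisms
\[
\mu_x\colon\cK_m(J^{k+c})\longrightarrow\cK_{m+1}(J^k)\qquad(x\in F^\times,\ k,m\geq1),
\]
compatible as $k$ varies, such that $\mu_{xy}=\mu_x+\mu_y$ and $\mu_x\mu_{-x}=0$. The map $\mu_x$ lifts left multiplication by $\{x\}$ on $\KM_*F$, and for $x\in A^\times$ it is left multiplication by $\{x\}$.
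\end{prop}
\begin{proof}
See Appendix~\ref{app_action}.
\end{proof}

\begin{prop}\label{presentation}
Let $k$ be sufficiently large, depending on $\ell$, and let $Z$ be the kernel of $F^\times\otimes U^k\to\K_2F/\ell$. Then the kernel of
\[
(F^\times)^{\otimes(n-1)}\otimes U^k\longrightarrow\KM_nF/\ell
\]
is generated by $(F^\times)^{\otimes(n-2)}\otimes Z$ and the pure tensors which have two adjacent factors $x\otimes(-x)$ among the first $n-1$.
\end{prop}
\begin{proof}
See Appendix~\ref{app_presentation}.
\end{proof}

This reduces the problem modulo $\ell$ to degree $2$, where algebraic K-theory applies.

\begin{lemma}\label{degree_two}
For all $k$ and $\ell$ there is $k'\geq k$ with the following property. If an element of $\cK_2(J^{k'})$ vanishes in $\K_2F/\ell$, then it vanishes in $\cK_2(J^k)/\ell$.
\end{lemma}
\begin{proof}
We first claim that $\K_3(F;\Z/\ell)\to\prod_i\K_3(F_i;\Z/\ell)$ is surjective. In characteristic $\ell$ the target is zero. Otherwise a transfer argument, for an extension of degree prime to $\ell$, lets us assume that $F$ contains a primitive $\ell$-th root of unity. By Propositions~\ref{fields}~(ii) and \ref{local}~(i) the target is then generated by $\prod_iF_i^\times\cdot\beta$, and the claim follows from weak approximation.

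Let $X=\operatorname{holim}_j\K(B,J^j)/\ell$. By Proposition~\ref{quillen}~(iii) this is the fibre of $\K(B)/\ell\to\K(\hat B)/\ell$. By localisation and d\'evissage it is also the fibre of $\K(F)/\ell\to\prod_i\K(F_i)/\ell$. So the claim says that $\pi_2X$ injects into $\K_2(F;\Z/\ell)$. The groups
\[
C_j=\ker\bigl(\K_2(B,J^j;\Z/\ell)\to\K_2(F;\Z/\ell)\bigr)
\]
are finite, by localisation and Proposition~\ref{quillen}~(i). Every element of $\varprojlim C_j$ lifts to $\pi_2X$ and is therefore zero. A tower of finite groups with limit zero is pro-zero. Hence $\{\K_2(B,J^j)/\ell\}_j\to\K_2F/\ell$ has pro-zero kernel.

Now let $D=D(J^k)$ and $I=J^k\times0$. By Proposition~\ref{quillen}~(ii), applied to the first projection $D\to B$, the map $\{\K_2(D,I^j)/\ell\}_j\to\K_2F/\ell$ has pro-zero kernel as well. The second projections are split. So $\K_2(D,I)=\cK_2(J^k)$, and the map $\cK_2(J^{kj})\to\cK_2(J^k)$ factors through $\K_2(D,I^j)$. Take $k'=kj$ with $j$ large.
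\end{proof}

\begin{prop}\label{mod_l}
For all $k$ and $\ell$ there is $k'$ such that $N^{k'}\subset\ell\,\Fil^k$.
\end{prop}
\begin{proof}
For $k'\gg k$, Proposition~\ref{action} provides a homomorphism
\[
(F^\times)^{\otimes(n-1)}\otimes U^{k'}\to\Fil^k/\ell\,\Fil^k,\qquad
x_1\otimes\dots\otimes x_{n-1}\otimes u\mapsto\mu_{x_1}\cdots\mu_{x_{n-1}}\{u\}.
\]
It kills the first kind of relations in Proposition~\ref{presentation} by Lemma~\ref{degree_two}, applied at level $k+(n-2)c$. It kills the second kind because $\mu_x\mu_{-x}=0$. An element $\alpha\in N^{k'}$ is represented by a tensor in $(A^\times)^{\otimes(n-1)}\otimes U^{k'}$. This tensor vanishes in $\KM_nF/\ell$, and our homomorphism sends it to the class of $\alpha$. So that class is zero.
\end{proof}

To divide by $\ell$ inside the kernel, we must be able to lift torsion.

\begin{prop}\label{torsion}
Let $t\in\KM_nF$ with $\ell t=0$, and let $k\geq1$. Then there is $\tau\in\Fil^k$ with $\ell\tau=0$ and $\iota_*\tau=t$.
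\end{prop}
\begin{proof}
By Proposition~\ref{fields}~(i) we may assume that $\ell\neq\operatorname{char}F$. Let $F'=F(\zeta)$ for a primitive $\ell$-th root of unity $\zeta$. Let $B'$ be the integral closure of $B$ in $F'$, and let $F'_i$ be the corresponding completions. As $[F':F]$ is prime to $\ell$, Proposition~\ref{fields}~(ii) gives
\[
t=\Nm_{F'/F}(\{\zeta\}z),\qquad z\in\KM_{n-1}F'.
\]

\textbf{Choice of $z$.} We claim that $z$ can be taken to be a sum of symbols with entries in $1+J^{k'}B'$, for any given $k'$. For $n\geq4$ this is Lemma~\ref{deep}~(iii). Let $n=3$. Since $z$ matters only modulo $\ell$, Lemma~\ref{deep}~(i) and (ii) show that it suffices to make $z$ vanish in every $\K_2F'_i/\ell$.

Choose a root of unity $\xi$ with $\xi^{\ell^{r-1}}=\zeta$, where $r\geq2$, and put $E=F'(\xi)$. The $\ell$-adic cyclotomic character of each $F'_i$ has open image. For large $r$ the element $\xi$ is therefore not an $\ell$-th power in any completion of $E$ above an $F_i'$. By Proposition~\ref{local}~(i), (ii) and weak approximation, there is $b\in E^\times$ such that $\Nm_{E/F'}\{\xi,b\}$ and $z$ agree in every $\K_2F'_i/\ell$. Moreover $\{\zeta,\xi\}=\ell^{r-1}\{-1,\xi\}=0$. So subtracting this norm from $z$ does not change $\{\zeta\}z$. This proves the claim.

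\textbf{The lift.} We may now assume that $z=\{u_2,\dots,u_n\}$ with $u_j\in1+J^{k'}B'$ and $k'\gg k$. Let $A_0$ be the prime ring of $A$, and let $g\in A_0[T]$ be the minimal polynomial of $\zeta$ over the prime field. Write $F[T]/(g)=F'\times F''$. The integral closure of $A$ in this algebra is finite over $A$. For large $k'$ we therefore have
\[
(u_j,1)=1+\sum_ma_{jm}T^m\qquad\text{with }a_{jm}\in J^k .
\]
Let $P$ be the localisation of $A_0[X_{jm}]$ at the ideal generated by $p$ and the variables, and let $\phi\colon P\to A$ send $X_{jm}$ to $a_{jm}$. Using Proposition~\ref{norm}, put
\[
\tau=\phi_*\Nm\Bigl\{T,\ 1+\sum_mX_{2m}T^m,\ \dots,\ 1+\sum_mX_{nm}T^m\Bigr\}.
\]
Then $\ell\tau=0$, as $T^\ell=1$. The map $P\to A/J^k$ factors through a ring $\Z/p^a$, whose $\iKM_n$ is zero by Theorem~\ref{finite}. Hence $\tau\in\Fil^k$.

Let $\p=\ker\phi$. A regular system of parameters of $P_\p$ defines an iterated specialisation map from the Milnor K-theory of the quotient field of $P$ to $\KM_*\kappa(\p)$, which reduces symbols of units. The same parameters serve for the \'etale algebra $P_\p[T]/(g)$. Norms commute with residue maps and with extension of the base field \cite[\S\S7.3--7.4]{gille}, hence with this specialisation and with $\kappa(\p)\subset F$. So $\iota_*\tau$ is the norm of $\{T,(u_2,1),\dots,(u_n,1)\}$ from $F'\times F''$, which is $t$.
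\end{proof}

\begin{thm}\label{divisible}
For all $k,m\geq1$ there is $k'$ such that $N^{k'}\subset mN^k$.
\end{thm}
\begin{proof}
By iteration it suffices to treat a prime $m=\ell$. Take $k'$ as in Proposition~\ref{mod_l}, and write $\alpha\in N^{k'}$ as $\ell\gamma$ with $\gamma\in\Fil^k$. Then $\iota_*\gamma$ is killed by $\ell$, so it has a lift $\tau$ as in Proposition~\ref{torsion}. Now $\gamma-\tau\in N^k$ and $\alpha=\ell(\gamma-\tau)$.
\end{proof}

\section{The isomorphism $\iKM_nA\cong\KM_nF\times\iKM_n(A/\m^k)$}\label{sec_main}

It remains to bound the exponent of the kernel.

\begin{lemma}\label{bounded}
In the situation of Section~\ref{sec_div}, the kernel of $\iota_*$ has finite exponent.
\end{lemma}
\begin{proof}
By Proposition~\ref{kerz}~(ii) it suffices to show that $G=\ker(\K_nA\to\K_nF)$ is finite. By Proposition~\ref{quillen}~(ii) there is $k$ such that the kernel of $\K_n(A,J^k)\to\K_n(B,J^k)$ maps to zero in $\K_nA$. The map $\K_n(B,J^k)\to\K_nF$ has finite kernel, by localisation and Proposition~\ref{quillen}~(i). So $G$ meets the image of $\K_n(A,J^k)$ in a finite group. That image has finite index in $\K_nA$, because $\K_n(A/J^k)$ is finite.
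\end{proof}

\begin{thm}\label{main}
Let $(A,\m)$ be a one-dimensional Noetherian local domain with finite normalisation, quotient field $F$ and finite residue field $\kappa$ of characteristic $p$. Put $\delta=\dim_\kappa\m/(\m^2+pA)$ and let $n\geq3$.
\begin{enumerate}
\item The map $\iKM_nA\to\KM_nF\times\iKM_n(A/\m^k)$ is bijective for $k\gg0$.
\item The map $\iota_*\colon\iKM_nA\to\KM_nF$ is bijective if $n\geq\delta+2$, or if $n=\delta+1$ and $pA=0$. It is not injective if $n\leq\delta$.
\item For odd $p$ and $\delta\geq2$ there is such a ring, finite over $\Z_p$, for which $\iota_*$ is not injective in degree $\delta+1$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose $B$ and $J$ as in Section~\ref{sec_div}. The powers of $J$ and of $\m$ are cofinal.

\textbf{Surjectivity in (i).} The group $\iKM_nA$ maps onto the second factor, which is generated by symbols. The first factor is generated by symbols with entries in $1+\m^k$, by Lemma~\ref{deep}~(iii), and these vanish in the second.

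\textbf{Injectivity in (i).} Suppose first that $\kappa$ is large. Apply Theorem~\ref{divisible} with $m$ the exponent from Lemma~\ref{bounded}. It gives $N^{k'}=0$ for some $k'$, as required.

In general, let $r$ be a large prime which does not divide the degrees over $\kappa$ of the residue fields of $B$. Let $h\in A[T]$ be monic of degree $r$ and irreducible modulo $\m$. Then $h$ is irreducible over those residue fields, hence over $F$. So the \'etale extension $A'=A[T]/(h)$ satisfies our hypotheses and has a large residue field. For $k\gg0$ the kernel in question therefore maps to zero in $\iKM_nA'$, and is killed by $r$ by Proposition~\ref{kerz}~(iii). Using two such primes, we see that it vanishes.

\textbf{The bounds.} Part (ii) follows from (i) and Theorem~\ref{finite}. For (iii) put $k=\delta p+3$ and $e=k^{\delta+1}$, and choose $\varpi$ with $\varpi^e=p$. Let $A$ be the image of
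\[
\Z_p[[x_1,\dots,x_\delta]]\longrightarrow\Z_p[\varpi],\qquad x_j\mapsto p\varpi^{k^j}.
\]
A monomial $p^{a_0}x_1^{a_1}\cdots x_\delta^{a_\delta}$ of total degree $a$ has $\varpi$-adic valuation $ae+\sum_{j\geq1}a_jk^j$. For $a<k$ these values are distinct and less than $ke$, while for $a\geq k$ they are at least $ke$. So the kernel of our map lies in $(p,x_1,\dots,x_\delta)^k$. Hence $A/\m^k$ is the ring of Proposition~\ref{sharp}, and the invariant of $A$ is $\delta$. The map in (i) is surjective for every $k$, so $\ker\iota_*$ maps onto $\iKM_{\delta+1}(A/\m^k)\neq0$.
\end{proof}

\begin{remark}
The finiteness of the normalisation cannot be omitted from (i). By a theorem of \textsc{Lech} \cite{lech}, the $\Z$-torsion-free ring $C=\Z_p[x,y,z]/(x,y,z)^2$ is the completion of a Noetherian local domain $A$. Its quotient field $F=A[1/p]$ is dense in $C[1/p]$. The coefficient of $dx\,dy\,dz$ in $d\log$, evaluated at the origin, defines a homomorphism $\KM_3F\to\Q_p$. Symbols of units of $A$ go to $\Z_p$, whereas approximations to $\{1+x/p,1+y,1+z\}$ do not. So $\iota_*$ is not surjective in degree $3$.
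\end{remark}

\begin{cor}
Let $A$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If $A$ is a local ring of $\Z[\vartheta]$ for an algebraic integer $\vartheta$, or of a plane curve over a finite field, then $\iota_*$ is bijective for all $n\geq3$.
\item If $A$ is complete and $n\geq3$, then $\iKM_nA$ is the sum of a uniquely divisible group and a finite $p$-group. The latter is zero for $n\geq\delta+2$.
\end{enumerate}
\end{cor}
\begin{proof}
In (i) we have $\delta\leq1$, respectively $\delta\leq2$ and $pA=0$. In (ii) the field $F$ is a local field, so Proposition~\ref{local}~(i) and Theorem~\ref{finite} apply.
\end{proof}

We close with the Gersten conjecture.

\begin{cor}
Let $\O$ be any discrete valuation ring with quotient field $F$ and finite residue field $\kappa$. For every $m\geq1$ the sequence
\[
0\longrightarrow\iKM_m\O\longrightarrow\KM_mF\longrightarrow\KM_{m-1}\kappa\longrightarrow0
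\]
is exact.
\end{cor}
\begin{proof}
The case $m=1$ is clear. For $m=2$ this is the localisation sequence, since $\K_2\kappa=0$. For $m\geq3$ the last term is zero and Theorem~\ref{main}~(ii) applies with $\delta\leq1$.
\end{proof}

\appendix

\section{Multiplication by non-units}\label{app_action}

We prove Proposition~\ref{action}. It rests on two identities in degree $3$.

\begin{lemma}\label{identities}
Let $D$ be a local ring with large residue field, and let $x$ be a non-zero-divisor in its maximal ideal. The following hold in $\KM_3D$.
\begin{enumerate}
\item $[x,u]\{v\}+[x,v]\{u\}=0$ for $u,v\in1+xD$.
\item $[x,\frac{b'}{b}]\{1-b'\}=[x,\frac{1-b'}{1-b}]\{b\}$ if $b$ and $1-b$ are units and $b'\in b+xD$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $u=1-xa$ and $v=1-xb$. Sending $1-xa$ to the residue class of $a$ is a homomorphism onto the additive group of the residue field. By biadditivity we may therefore assume that $a$, $b$ and $a-b$ are units. With $c=b/a$ the left-hand side is $\{u,a,v\}+\{v,b,u\}=\{u,v,c\}$. We have $\frac{cu}{c-1}+\frac{v}{1-c}=1$. Multiply the resulting Steinberg relation by $\{c\}$, which annihilates $\{1-c\}$ and $\{\frac{c}{c-1}\}$. This gives $\{u,v,c\}=0$.

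(ii) Let $\varepsilon(b',b)$ be the left-hand side minus the right-hand side. By (i) we have $\varepsilon(b'',b)=\varepsilon(b'',b')+\varepsilon(b',b)$. Every element of $D$ is a sum of two units, so we may assume that $b'=b-xa$ with a unit $a$. Put $u=b'/b$ and $v=(1-b')/(1-b)$. The Steinberg relations for $b$ and $b'$ give $\{u,1-b'\}=\{v,b\}$. Hence
\[
\varepsilon(b',b)=\{u,\tfrac ab,1-b'\}-\{v,\tfrac{-a}{1-b},b\}
=-\{v,b,\tfrac ab\}+\{v,b,\tfrac{-a}{1-b}\}=\{v,b,\tfrac{-b}{1-b}\}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{action}]
Let $I\subset\m$ be an ideal and $0\neq x\in\m$. For $b=(b_1,b_2)\in D(xI)$ put $\bar b=(b_2,b_2)$. Then $b\equiv\bar b$ modulo $xD(I)$. Define a map $h_x$ from the tensor algebra of $D(xI)^\times$ to $\KM_*D(I)$ by
\[
h_x(b^1\otimes\dots\otimes b^m)=\sum_j(-1)^{j-1}\{\bar b^1,\dots,\bar b^{j-1}\}\,[x,b^j/\bar b^j]\,\{b^{j+1},\dots,b^m\},
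\]
where the superscripts are indices. It satisfies $h_x(\alpha\gamma)=h_x(\alpha)\gamma\pm\bar\alpha\,h_x(\gamma)$, and it kills $b\otimes(1-b)$ by Lemma~\ref{identities}~(ii). So it is defined on $\KM_*D(xI)$. Its restriction to $\cK_*(xI)$ is a map of right $\KM_*D(xI)$-modules
\[
\mu_x\colon\cK_*(xI)\longrightarrow\cK_{*+1}(I),\qquad\mu_x\{u\}=[x,(u,1)].
\]
For $x\in A^\times$ let $\mu_x$ be left multiplication by $\{x\}$; the same formula holds. Checking on the generators $\{u\}$, we see that these maps are compatible as $I$ varies, that they lift multiplication by $\{x\}$ on $\KM_*F$, and that
\begin{equation}\label{additive}
\mu_{xy}=\mu_x+\mu_y\quad\text{on }\cK_*(xyI)\qquad(x,y\in A\smallsetminus0).
\end{equation}

We claim that $\mu_x\mu_{-x}=0$ on $\cK_*(x^2I)$. This is clear for units. For $x\in\m$ it suffices to show that $h_x[-x,w]=0$ for all $w\in1+xD(xI)$. By additivity we may take $w=1-xa$ with a unit $a$, so that $[-x,w]=\{w,-a\}$. Lemma~\ref{identities}~(i) gives
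\begin{align*}
h_x\{w,-a\}&=[x,w/\bar w]\{-a\}+[x,\bar w]\{a/\bar a\}\\
&=[x,w]\{-a\}-[x,\bar w]\{-\bar a\}=\{w,a,-a\}-\{\bar w,\bar a,-\bar a\}=0 .
\end{align*}
Applying the claim to $x$, $y$ and $xy$, we also get $\mu_x\mu_y+\mu_y\mu_x=0$ on $\cK_*(x^2y^2I)$.

The group $F^\times/A^\times$ is finitely generated, because $B^\times/U^1$ is finite. Choose generators $x_1,\dots,x_r\in\m$. For $c$ large, the maps $\mu_a$ with $a\in A^\times$ and the maps $\mu_{x_j}$ define homomorphisms
\[
A^\times\times\Z^r\longrightarrow\operatorname{Hom}\bigl(\cK_m(J^{k+c}),\cK_{m+1}(J^k)\bigr).
\]
The kernel of $A^\times\times\Z^r\to F^\times$ has finitely many generators. Each of them is an equation $y=ay'$, with $a\in A^\times$ and monomials $y,y'$ in the $x_j$. Enlarge $c$ so that $J^c$ lies in these ideals $yA$ and in all $x_i^2x_j^2A$. By \eqref{additive} our homomorphisms then factor through $F^\times$. The relations $\mu_x\mu_{-x}=0$ and $\mu_x\mu_y=-\mu_y\mu_x$ hold for generators of $F^\times$, and hence for all elements.
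\end{proof}

\section{A presentation of $\KM_nF/\ell$}\label{app_presentation}

We prove Proposition~\ref{presentation}. Let $\Sigma$ be the set of indices $i$ for which $F_i$ contains a primitive $\ell$-th root of unity, and put $V_i=F_i^\times/\ell$. Take $k$ so large that $U_i^k$ consists of $\ell$-th powers for all $i\in\Sigma$. Write $U=U^k$ and $\cS_*=\KM_*F/\ell$; all symbols are now taken in $\cS_*$. Let $L\subset\cS_2$ be the image of $F^\times\otimes U$. By Lemma~\ref{deep}~(i) and Proposition~\ref{local}, the Hilbert symbols induce
\begin{equation}\label{hilbert}
\cS_2/L\iso\bigoplus_{i\in\Sigma}\Z/\ell .
\end{equation}

For $m\geq2$ let $M_m$ be the quotient of $(F^\times)^{\otimes(m-1)}\otimes U$ by the relations of Proposition~\ref{presentation}, with $m$ in place of $n$. Thus $M_2=L$, and we must show that $M_n\to\cS_n$ is injective. Each $x\in F^\times$ acts by a map $\alpha\mapsto x\cdot\alpha$ from $M_m$ to $M_{m+1}$, and these maps anticommute. We write $(x,y,u)=x\cdot\{y,u\}\in M_3$. This element is antisymmetric in $x$ and $y$, and depends only on $x$ and the symbol $\{y,u\}$.

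\begin{lemma}\label{steinberg}
We have $(1-w,w,u)=0$ for $w\in F\smallsetminus\{0,1\}$ and $u\in U$. Hence $(x,y,u)$ depends only on $\{x,y\}\in\cS_2$ and $u$, and $w\cdot(1-w)\cdot M_m=0$.
\end{lemma}
\begin{proof}
Suppose first that $u=1-aw$, where $a\neq0$ and $a,aw\in J^k$. As $\{aw,u\}=0$, we have $(1-w,w,u)=(a,1-w,u)$. Write $u=(1-a)v$ with $v=1+\frac{a(1-w)}{1-a}\in U$. Then $(a,1-w,1-a)=-(1-w,a,1-a)=0$. The Steinberg relation for $v$ gives
\[
(a,1-w,v)=(a,1-a,v)-(a,-a,v)=-(a,v,1-a)=(v,a,1-a)=0 .
\]
So the assertion holds for $u\in1+J^k(B\cap wB)$. By symmetry it holds for $u\in1+J^k(B\cap(1-w)B)$. These two groups generate $U$, because the ideals $B\cap wB$ and $B\cap(1-w)B$ are coprime.
\end{proof}

\begin{lemma}\label{slot}
If $\{a,b\}$ and $\{b,c\}$ lie in $L$, then $a\cdot\{b,c\}=c\cdot\{a,b\}$ in $M_3$.
\end{lemma}
\begin{proof}
If $b\in U$, both sides equal $(c,a,b)$. If $c\in U$, write $\{a,b\}=\sum\{x_j,u_j\}$ with $u_j\in U$. By Lemma~\ref{steinberg},
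\[
c\cdot\{a,b\}=\sum(c,x_j,u_j)=\sum(x_j,u_j,c)=(a,b,c).
\]
The case $a\in U$ is symmetric. By additivity we may therefore multiply $a$, $b$ and $c$ by elements of $U$.

If $\operatorname{char}F=\ell$, we change $b$ so that it is not an $\ell$-th power in any $F_i$. The norms from $F_i[T]/(T^\ell-b)$ then fill up $F_i^\ell(b)=F_i$. Together with Proposition~\ref{local}, this shows that in every characteristic $a$ and $c$ are norms from all the algebras $F_i[T]/(T^\ell-b)$. By weak approximation we can change them into norms from $F[T]/(T^\ell-b)$. Then $\{a,b\}=\{b,c\}=0$ by the projection formula, and both sides vanish.
\end{proof}

For $a\in F^\times$ let $a^\perp$ be the group of those $b\in F^\times$ with $\{a,b\}\in L$.

\begin{lemma}\label{extension}
For each $a\in F^\times$ there is a unique homomorphism $\theta_a\colon\cS_2\to M_3$ with
\[
\theta_a\{b,c\}=c\cdot\{a,b\}\qquad(b\in a^\perp,\ c\in F^\times).
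\]
It agrees on $L$ with the action of $a$, and $\theta_{aa'}=\theta_a+\theta_{a'}$.
\end{lemma}
\begin{proof}
\textbf{Existence.} For $i\in\Sigma$ let $W_i\subset V_i$ be the orthogonal complement of $a$. It is non-zero, and $a^\perp$ maps onto $\bigoplus W_i$. Also $U\subset a^\perp$. By \eqref{hilbert}, the multiplication $a^\perp\otimes F^\times\to\cS_2$ is therefore surjective.

The preimage of $L$ is generated by pure tensors. Indeed, this reduces at once to the corresponding statement for the kernel of a single bilinear form $W_i\otimes V_i\to\Z/\ell$. Choose bases $(w_\mu)$ and $(v_\nu)$ in which the form is given by the Kronecker symbol. The kernel is then spanned by the $w_\mu\otimes v_\nu$ with $\mu\neq\nu$ and the $(w_1+w_\mu)\otimes(v_1-v_\mu)$.

By Lemma~\ref{slot}, the map $b\otimes c\mapsto c\cdot\{a,b\}$ thus sends every tensor with image $\alpha\in L$ to $a\cdot\alpha$. In particular it factors through $\cS_2$.

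\textbf{Additivity.} The map $\theta_{aa'}-\theta_a-\theta_{a'}$ vanishes on $L$. Fix $i\in\Sigma$ and let $\Delta(a,a')$ be the induced map on the $i$-th summand of \eqref{hilbert}. Suppose that some non-zero $b\in V_i$ is orthogonal to $a$ and $a'$. Lift it to an element $b\in F^\times$ that is trivial in the other $V_j$. A suitable symbol $\{b,c\}$ generates the $i$-th summand, and the defining formula gives $\Delta(a,a')=0$. This applies in particular if $a'$ is trivial in $V_i$. Hence $\Delta(a,a')$ depends only on the classes of $a$ and $a'$ in $V_i$. We are left with the case where $\ell\neq p$ and $a,a'$ is a basis of $V_i$.

Suppose that $-1$ is trivial in $V_i$. Choose $a$ within its class such that $-a$ is trivial in the other $V_j$. The element
\[
\alpha=\{-a,-a'\}=-\{-a',-a\}=-\{-aa',-a\}
\]
generates the $i$-th summand. The three expressions show that it is killed by $\theta_a$, $\theta_{a'}$ and $\theta_{aa'}$.

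Otherwise $\ell=2$, $p$ is odd, and the non-trivial classes in $V_i$ are $-1$ and $\pm\pi$. Here $\pi\in F$ is a uniformiser of $F_i$, which we choose trivial in the other $V_j$. Since we work modulo $2$, the map $\Delta(a,a')$ is symmetric in $a$, $a'$ and $aa'$. So we may take $a=-1$ and $a'=\pi$. We have $\{-1,-1\}\in L$, and the $i$-th summand is generated by
\[
\alpha=\{\pi,-1\}=\{-1,\pi\}=\{-\pi,-1\}+\{-1,-1\}.
\]
The three expressions give $\theta_{-\pi}\alpha=0$ and $\theta_{-1}\alpha=\pi\cdot\{-1,-1\}=\theta_\pi\alpha$. So $\Delta(a,a')=0$ again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{presentation}]
By Lemma~\ref{extension} there is a homomorphism
\[
\sigma\colon(F^\times)^{\otimes n}\to M_n,\qquad
x_1\otimes\dots\otimes x_n\mapsto x_1\cdot\ldots\cdot x_{n-3}\cdot\theta_{x_{n-2}}\{x_{n-1},x_n\}.
\]
We check that it vanishes if $x_j+x_{j+1}=1$. For $j=n-1$ this is clear. For $j=n-2$ it follows from the formula defining $\theta$, and for $j\leq n-4$ from Lemma~\ref{steinberg}. For $j=n-3$ put $a=x_{n-2}$. The group $\cS_2$ is generated by symbols $\{b,c\}$ with $b\in a^\perp$, and by Lemma~\ref{slot}
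\[
(1-a)\cdot\theta_a\{b,c\}=-\,c\cdot(1-a)\cdot\{a,b\}=-\,c\cdot b\cdot\{1-a,a\}=0 .
\]
So $\sigma$ factors through $\cS_n$. As $\theta_a$ extends the action of $a$ on $L$, the map $\sigma$ is left inverse to $M_n\to\cS_n$.
\end{proof}

\end{document}
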